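\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ded}{\operatorname{ded}}

\title[Finitely axiomatizable groups]{Finite Axiomatizability and the Construction of Stable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a single sentence in the language of groups whose completions correspond exactly to the complete theories of graphs. Its models are nilpotent of class $2$ and exponent $p$, and the correspondence preserves stability and NIP. It follows that there is an infinite stable group whose complete theory is finitely axiomatizable, and that the Lindenbaum--Tarski algebra of the theory of groups is computably isomorphic to that of predicate logic. The proof rests on a generic structure containing a machine that checks the structure's own axioms.
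\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

An old line of work in model theory asks which infinite structures can be described, up to elementary equivalence, by one sentence. The familiar examples, such as dense linear orders and atomless Boolean algebras, use an order to force the structure to be infinite. Stable examples are much harder to find. None is both $\aleph_{0}$-categorical and $\omega$-stable \cite{CHL85}, though Makowsky found a superstable one \cite{Mak74} and Peretyat'kin an $\aleph_{1}$-categorical one \cite{Per80}. Among groups, unstable examples are again easy: one can take the Heisenberg group over the ring of continuous functions from Cantor space to $\Fp$. On the stable side, the main results are restrictions. Hrushovski showed that finitely axiomatizable $\aleph_{1}$-categorical theories are locally modular \cite{Hru94}, and Blossier and Bouscaren showed that a finitely axiomatizable strongly minimal group would produce an infinite division ring that is finitely presented as a ring \cite{BB10}. To our knowledge, no infinite stable group, in the pure language of groups, was known to have a finitely axiomatizable theory.

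This is a special case of a problem in the tradition of Tarski, that of determining the Boolean algebra of sentences of a given theory. The atoms of this algebra are the finitely axiomatizable completions. Hanf solved the problem for predicate logic by simulating Turing machines inside finitely axiomatizable theories \cite{Han65,Han75}; see also \cite{HM83}. Peretyat'kin later refined the simulation so that it preserves many model-theoretic properties \cite{Per97}. One would like to transfer these results to groups by coding graphs. Mekler's construction \cite{Mek81} codes graphs in nilpotent groups, in such a way that the theory of the graph determines that of the group and stability is preserved. But it is axiomatized by infinite schemes, which say, for example, that there are no unexpected relations of any length among the generators.

We give a coding whose range is axiomatized by one sentence $\varphi$. The models of $\varphi$ are infinite nilpotent groups of class $2$ and exponent $p$. Each of them interprets a graph without parameters, and every graph occurs. Two models are elementarily equivalent if and only if their graphs are, and a model is stable, or NIP, if and only if its graph is (Theorem \ref{thm:main}). A one-point graph then gives an infinite stable group with a finitely axiomatizable theory. Together with Hanf's theorem, the coding also determines the algebra of sentences of the theory of groups. Our groups are never superstable, so we do not settle the corresponding problems for superstable or strongly minimal groups.

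There are two steps. First, we build a generic expansion of a free bilinear map, whose theory relative to the graph is given by a computable list of $\forall\exists$-sentences. The structure contains triangular arrays on which a machine runs, and finitely many axioms force the machine to run forever. By the recursion theorem, we can have the machine check that very list. Second, we turn the structure into a group. The difficulty in the first step is circularity: the machine inspects arrays, which carry further computations, which inspect further arrays. We slow the machine down by a constant factor and show by counting that this regress stops.

Several of the ideas are borrowed. Replacing a computable list of axioms by finitely many in a larger language goes back to Kleene \cite{Kle52} and to Craig and Vaught \cite{CV58}. Doing so by means of local rules on a grid is Hanf's method, as developed by Peretyat'kin. Our use of the recursion theorem resembles its use for tilings in \cite{DRS12}, and our merging of triangles is the rectangle argument of bootstrap percolation \cite{AL88}. The back-and-forth argument follows the pattern of Mekler's analysis and of the theory of $H$-structures \cite{BV16}.

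Section \ref{sec:frames} sets up the linear algebra. Section \ref{sec:arrays} introduces the machine and the arrays, and proves the counting lemma. In Section \ref{sec:axioms} we define the theory and show that it is consistent and finitely axiomatizable. Section \ref{sec:types} describes its completions and types, and Section \ref{sec:groups} passes to groups. A reader interested mainly in the groups can go from Section \ref{sec:frames} to Section \ref{sec:groups}, taking Theorems \ref{thm:finite} and \ref{thm:preservation} on trust.

\section{Frames and their logic}\label{sec:frames}

Fix an odd prime $p$. All vector spaces are over $\Fp$, and $\langle X\rangle$ is the span of $X$. A \emph{graph} is a nonempty set with an arbitrary binary relation.

\subsection{Frames}

\begin{defn}\label{def:frame}
Let $M$ consist of a vector space $U_{M}$, a subspace $V_{M}$, a bilinear map $\otimes:V_{M}\times V_{M}\to U_{M}$, and a linear map $\delta:V_{M}\to U_{M}$. Put
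$$
H_{M}=\{h\in V_{M}\setminus\{0\}:\delta h=h\otimes h\}.
$$
We say $M$ is a \emph{frame} if the following hold:
\begin{enumerate}
\item The induced linear map $V_{M}\oplus(V_{M}\otimes V_{M})\to U_{M}$ is injective. We identify its domain with its image.
\item If $\delta v\in V_{M}+V_{M}\otimes V_{M}$, then $v\in\langle H_{M}\rangle$.
\end{enumerate}
We write $C_{M}=V_{M}+V_{M}\otimes V_{M}+\delta V_{M}$.
\end{defn}

\begin{lem}\label{lem:frame}
Let $M$ be a frame.
\begin{enumerate}
\item $H_{M}$ is linearly independent.
\item If $I$ completes $H_{M}$ to a basis of $V_{M}$, then $\delta$ is injective on $\langle I\rangle$ and $C_{M}=V_{M}\oplus(V_{M}\otimes V_{M})\oplus\delta\langle I\rangle$.
\item Let $V_{0}\subseteq V_{M}$ and $U_{0}\subseteq U_{M}$ be subspaces with $V_{0}+V_{0}\otimes V_{0}+\delta V_{0}\subseteq U_{0}$. Then $M_{0}=(U_{0},V_{0})$ is a frame under the restricted operations, and $H_{M_{0}}=H_{M}\cap V_{0}$.
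\end{enumerate}
\end{lem}

\begin{proof}
(1) This is the usual argument for the group-like elements of a coalgebra. Suppose $h=\sum s_{i}h_{i}$, where $h,h_{i}\in H_{M}$ and the $h_{i}$ are independent. Applying $\delta$ gives $\sum s_{i}s_{j}h_{i}\otimes h_{j}=\sum s_{i}h_{i}\otimes h_{i}$. Hence $s_{i}^{2}=s_{i}$, and $s_{i}s_{j}=0$ for $i\neq j$, so $h$ is one of the $h_{i}$.

(2) is immediate from the definition.

(3) Suppose $v\in V_{0}$ and $\delta v\in V_{0}+V_{0}\otimes V_{0}$. Then $v=\sum s_{h}h$ with $h\in H_{M}$, and $\delta v=\sum s_{h}h\otimes h$ lies in $V_{0}\otimes V_{0}$. By (1), every $h$ with $s_{h}\neq0$ lies in $V_{0}$.
\end{proof}

\begin{defn}\label{def:free}
Let $A$ be a frame and let $H,I,J$ be disjoint sets of new symbols. Put $Y=\langle H\cup I\rangle$. The \emph{free extension} $M=A[H,I,J]$ has $V_{M}=V_{A}\oplus Y$ and
$$
U_{M}=U_{A}\oplus Y\oplus(V_{A}\otimes Y)\oplus(Y\otimes V_{A})\oplus(Y\otimes Y)\oplus\langle\delta i:i\in I\rangle\oplus\langle J\rangle.
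$$
Here the $\delta i$ are new basis vectors, and $\delta h=h\otimes h$ for $h\in H$.
\end{defn}

Comparing components shows that $M$ is a frame and that $H_{M}\subseteq\langle H_{A}\cup H\rangle$. So $H_{M}=H_{A}\cup H$ by Lemma \ref{lem:frame}(1). We call $A$ a \emph{subframe} of $M$ if $U_{A}\subseteq U_{M}$, $V_{A}=U_{A}\cap V_{M}$, and the operations agree. We write $A\leq M$ if, moreover, $M$ is isomorphic over $A$ to a free extension of $A$. In that case $H_{M}\setminus H_{A}$ is linearly independent over $V_{A}$.

\begin{lem}\label{lem:criterion}
Let $A$ be a subframe of $M$. Then $A\leq M$ if and only if
$$
V_{A}\cap\langle H_{M}\rangle=\langle H_{A}\rangle\quad\text{and}\quad U_{A}\cap C_{M}=C_{A}.
$$
\end{lem}

\begin{proof}
Free extensions satisfy both equalities. Conversely, the first says that $H=H_{M}\setminus H_{A}$ is independent over $V_{A}$. Complete $H$ by a set $I$ to a basis of $V_{M}$ over $V_{A}$, and put $Y=\langle H\cup I\rangle$. Lemma \ref{lem:frame}(2), applied to $A$ and to $M$, gives
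$$
C_{M}=C_{A}\oplus Y\oplus(V_{A}\otimes Y)\oplus(Y\otimes V_{A})\oplus(Y\otimes Y)\oplus\delta\langle I\rangle.
$$
By the second equality, the sum remains direct when $C_{A}$ is replaced by $U_{A}$. Let $J$ be a basis of $U_{M}$ over $U_{A}+C_{M}$.
\end{proof}

\subsection{The language}

Let $k=k_{0}+6$, where $k_{0}$ is the absolute constant of Fact \ref{fact:minsky} below. The language $\LL$ consists of $0$, $+$, a unary predicate $V$, function symbols $\otimes$ and $\delta$, a constant $o$, and unary function symbols
$$
\kappa,\quad \pi_{1},\pi_{2},\quad \nu_{0},\ldots,\nu_{4},\quad \lambda_{1},\ldots,\lambda_{k},
$$
which we call \emph{pointers}. We write $o_{q}$ for the term $\pi_{1}^{q}(o)$. A \emph{basic formula} is an unnested atomic formula, such as $x=y$, $V(x)$, $x\otimes y=z$, or $\kappa x=y$.

\begin{defn}
A \emph{decorated frame} is a frame $M$, together with an element $o$ and a linear map $V_{M}\to U_{M}$ for each pointer. We require that the $o_{q}$ be distinct elements of $H_{M}$, killed by every pointer except $\pi_{1}$. We view $M$ as an $\LL$-structure with universe $U_{M}$, letting $\otimes$, $\delta$, and the pointers take the value $0$ when an argument is outside $V_{M}$.
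\end{defn}

Decorated frames are axiomatized by a computable set of universal sentences. Indeed, Definition \ref{def:frame}(1) says that if $w,x_{i},y_{i}\in V$, the $x_{i}$ are independent, and $w+\sum_{i<n}x_{i}\otimes y_{i}=0$, then $w$ and the $y_{i}$ vanish. By the proof of Lemma \ref{lem:frame}(3), condition (2) says that if $\delta v=w+\sum_{i<n}x_{i}\otimes y_{i}$, then $v$ is a combination of elements of $H\cap\langle x_{i}:i<n\rangle$. This is a finite disjunction, as $\Fp$ is finite.

\begin{defn}
Let $M$ be a decorated frame. An element $h\in H_{M}$ is
\begin{itemize}
\item a \emph{vertex} if $\kappa h\in\Fp^{\times}h$, and an \emph{edge} if $\kappa h\in\Fp^{\times}(h\otimes h)$;
\item a \emph{cell} if $\kappa h=o_{1}$, and a \emph{record} if $\kappa h\in\{o_{2},o_{3}\}$;
\item \emph{plain} otherwise.
\end{itemize}
We let $\Gamma(M)$ be the set of vertices, with the relation $\{(\pi_{1}h,\pi_{2}h):h\text{ an edge}\}$.
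\end{defn}

The five cases are exclusive, because $\kappa o_{q}=0$. In all the structures we consider, $\pi_{1}h$ and $\pi_{2}h$ will be vertices whenever $h$ is an edge.

\section{Machines and arrays}\label{sec:arrays}

\subsection{A machine that checks axioms}

We use the universality of counter machines in the following form.

\begin{fact}\label{fact:minsky}\cite{Min67}
There is a constant $k_{0}$ with the following property. Given a finite alphabet and an index for a partial computable function $n\mapsto w_{n}$ whose values are words, one can compute a deterministic program with $k_{0}$ counters that behaves as follows. If $w_{n}$ is defined, and the program is started with $n$ in the first counter and $0$ in the others, then it prints $w_{n}$ and halts with the counters restored.
\end{fact}

Let $M$ be an $\LL$-structure. A \emph{configuration} is a tuple in $M^{k}$. Its entries are called the control register, the input $a$, the guess $b$, the scratch registers $v_{1},v_{2},v_{3}$, and the $k_{0}$ counters. The \emph{initial configuration} with input $a$ has $o_{0}$ in the control register, $a$ as input, and $0$ elsewhere.

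An element $z$ \emph{represents} the number $n$ if $n$ is least with $\pi_{2}^{n}z=0$. A counter $z$ is incremented by choosing any $z'\neq0$ with $\pi_{2}z'=z$. It is decremented by applying $\pi_{2}$, and it is tested by comparison with $0$. An element $a$ also codes a list, with entries $(a)_{j}=\pi_{1}\pi_{2}^{j}a$.

The machine has a flag in its finite control, which is initially down. Its \emph{instructions} are the following, and they form a finite alphabet.
\begin{enumerate}
\item Replace $b$ by an arbitrary element.
\item Copy $a$ or $b$ into $v_{i}$, or replace $v_{i}$ by $\pi_{1}v_{i}$ or $\pi_{2}v_{i}$.
\item For a basic or negated basic formula in $v_{1},v_{2},v_{3}$: raise the flag if the formula holds.
\item Lower the flag. This cannot be carried out if the flag is already down.
\end{enumerate}

Every $\forall\exists$-sentence $\sigma$ can be put effectively in the form $\forall\bar{x}\exists\bar{y}\,\theta$, where $\theta$ is a conjunction of clauses made of basic formulas and their negations. We attach a word $w(\sigma)$ to it. The word begins with (1) and then treats the clauses in turn. For each formula in a clause, it loads the arguments by (2), reading $x_{j}$ as $(a)_{j}$ and $y_{j}$ as $(b)_{j}$, and applies (3). Each clause ends with (4). Thus $w(\sigma)$ can be carried out to the end exactly when $\theta$ holds of the lists coded by the input and the guess.

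Given an index $e$, regard the values of the $e$th partial computable function as $\forall\exists$-sentences $\sigma_{0},\sigma_{1},\ldots$. The \emph{machine with index $e$} does the following for $n=0,1,\ldots$. It runs the program of Fact \ref{fact:minsky} for $n\mapsto w(\sigma_{n})$ twice. In the first pass, the \emph{rehearsal}, the printed letters are ignored. In the second, the \emph{performance}, each letter is carried out as it is printed. The two passes take the same number of moves.

Put $K=80k$. Number the states of the machine, flag included, by $0,\ldots,s-1$, with $0$ initial. Let $S_{e}(\bar{z},\bar{z}')$ be the quantifier-free formula saying that the control register of $\bar{z}$ is $o_{q}$ for some $q<Ks$, and that one of the following holds:
\begin{itemize}
\item (\emph{Pause}) $K\nmid q+1$, the control register becomes $o_{q+1}$, and nothing else changes.
\item (\emph{Move}) $q=Kj+K-1$, the machine makes one move from state $j$ to a state $j'$, and the control register becomes $o_{Kj'}$.
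\end{itemize}
A \emph{run} of length $m\leq\omega$ is a sequence of $m$ configurations in which consecutive terms satisfy $S_{e}$. A pause involves only equalities between registers and terms $o_{q}$. A move involves, in addition, only basic formulas in the entries of $\bar{z}$ and $\bar{z}'$. In a decorated frame, a run with $n$ steps has at most $\lceil n/K\rceil$ moves, and at most $n/K$ moves if it begins with an initial configuration.

\begin{lem}\label{lem:machine}
Suppose $\sigma_{n}$ is defined for all $n$. Let $M$ be an $\LL$-structure in which $o_{0},\ldots,o_{Ks-1}$ are distinct and which satisfies
\begin{equation}
\forall x\forall y\exists z\,(z\neq0\wedge\pi_{1}z=x\wedge\pi_{2}z=y).\tag{P}
\end{equation}
\begin{enumerate}
\item If every initial configuration begins an infinite run, then $M\models\sigma_{n}$ for all $n$.
\item Suppose $M\models\sigma_{n}$ for all $n$. If a run of length $2m$ begins with an initial configuration, then its first $m$ terms extend to an infinite run.
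\end{enumerate}
\end{lem}

\begin{proof}
Along a run from an initial configuration, each counter represents the number that it would hold in the ordinary counter program. By (P), increments are always possible, and every finite tuple begins the list coded by some element. An infinite run completes every performance, which gives (1).

For (2), number the terms from $0$. Suppose term $m-1$ lies strictly inside a performance that begins at time $t$. The preceding rehearsal took at most $t$ steps, so the performance ends by time $2t<2m-1$. In any case, then, the run has a term with index at least $m-1$ that is not strictly inside a performance. From that term we can continue forever, guessing a list of witnesses in each later performance.
\end{proof}

\subsection{Arrays}

For the rest of this section, $e$ is arbitrary and runs are taken with respect to $S_{e}$. A \emph{triangle} is a nonempty set of the form
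$$
\Delta(\alpha,\beta,\gamma)=\{(i,t)\in\mathbb{Z}^{2}:i\geq\alpha,\ t\geq\beta,\ i+t\leq\gamma\},
$$
where $\alpha,\beta\in\mathbb{Z}\cup\{-\infty\}$ and $\gamma\in\mathbb{Z}\cup\{\infty\}$. Its \emph{rows} are indexed by $t$. A finite triangle has $\gamma-\alpha-\beta+1$ rows, and we call this number its \emph{height}. Its \emph{hypotenuse} is the set of its points with $i+t=\gamma$.

Every nonempty finite subset of a triangle lies in a smallest subtriangle, its \emph{hull}. The hull of a point and its four neighbours has height $4$. If two finite triangles meet, then the heights of their intersection and of the hull of their union add up to the sum of their heights. In particular, replacing the two triangles by that hull does not increase the total height.

Suppose that $\nu_{0}$ maps the records of $M$ injectively to cells. A cell $c$ is \emph{recorded} if $c=\nu_{0}r$ for a record $r$. In that case we put
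$$
c^{\rightarrow}=\nu_{1}r,\qquad c^{\leftarrow}=\nu_{2}r,\qquad c^{\downarrow}=\nu_{3}r,\qquad c^{\uparrow}=\nu_{4}r.
$$
The \emph{label} of $c$ is the configuration $(\lambda_{1}r,\ldots,\lambda_{k}r)$, and $c$ is a \emph{source} if $\kappa r=o_{3}$.

\begin{defn}\label{def:array}
An \emph{array} is an injection $c$ from a triangle $\Delta=\Delta(\alpha,\beta,\gamma)$ to the set of cells, with the following properties. Put $c(i,t)=0$ for $(i,t)\notin\Delta$. If $c(i,t)$ is recorded, then its images under $\rightarrow,\leftarrow,\downarrow,\uparrow$ are $c(i+1,t)$, $c(i-1,t)$, $c(i,t+1)$, $c(i,t-1)$. All recorded cells in row $t$ have the same label $\ell_{t}$. Finally, the array is of one of three kinds:
\begin{enumerate}
\item (\emph{Inert}) All cells are recorded and none is a source. We have $S_{e}(\ell_{t},\ell_{t+1})$ whenever $t$ and $t+K$ are both rows of $\Delta$.
\item (\emph{Running}) We have $\beta\in\mathbb{Z}$ and $\gamma=\infty$. All cells are recorded, and the sources are the cells in row $\beta$. The labels form an infinite run beginning with an initial configuration.
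\item (\emph{Unfinished}) The triangle is finite, of height $m$. The recorded cells are those off the hypotenuse, and the sources are the recorded cells in row $\beta$. The $m-1$ labels are the first terms of a run of length $2m$ in $M$ beginning with an initial configuration.
\end{enumerate}
\end{defn}

\begin{defn}\label{def:admissible}
A decorated frame is \emph{admissible} if the following hold:
\begin{enumerate}
\item Every vertex $h$ has $\kappa h=h$ and is killed by the other pointers.
\item Every edge $h$ has $\kappa h=h\otimes h$, is sent to vertices by $\pi_{1}$ and $\pi_{2}$, and is killed by the other pointers. An edge is determined by $(\pi_{1}h,\pi_{2}h)$.
\item The pointer $\nu_{0}$ maps records injectively to cells, and $\nu_{1},\ldots,\nu_{4}$ send each record to a cell or to $0$.
\item The set of cells is partitioned by arrays.
\end{enumerate}
It is \emph{finished} if, in addition, every cell is recorded.

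A \emph{finite extension} of an admissible $M$ is an admissible extension whose underlying frame is $M[H,I,J]$, with $H,I,J$ finite, and which has no new vertices or edges. We require that the new cells be partitioned by finite arrays, and that the new records belong to new cells.
\end{defn}

\begin{lem}\label{lem:basechange}
Let $A\subseteq N$ be admissible. Every finite extension of $A$ embeds over $A$ into a finite extension of $N$.
\end{lem}

\begin{proof}
The frame $A[H,I,J]$ is a subframe of $N[H,I,J]$. Give the elements of $H\cup I$ the same pointer values in the second frame as in the first. The conditions on the new elements and arrays are existential, so they are preserved.
\end{proof}

\subsection{The counting lemma}

The next lemma is the heart of the proof. It is the reason for the pauses, and for leaving the last rows of an inert array unconstrained.

\begin{lem}\label{lem:counting}
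Let $A\subseteq B$ be finished admissible structures with $A\leq B$, having the same vertices and edges. Every existential formula with parameters in $A$ that holds in $B$ holds in a finite extension of $A$.
\end{lem}

\begin{proof}
We may assume that the matrix of the formula is a Boolean combination of basic formulas. Let $F_{0}\subseteq B$ consist of the parameters and a choice of witnesses. Since $A$ is finished, it contains the record and the neighbours of each of its cells. So every array of $B$ is either contained in $A$ or disjoint from $A$.

For finite $F\subseteq B$, let $V_{F}$ be the smallest subspace of $V_{B}$ that contains $V_{A}$ and $F\cap V_{B}$, and that contains $\nu_{0}r,\ldots,\nu_{4}r$ whenever it contains a record $r$.

\medskip
\textbf{Claim 1}: $V_{F}$ contains at most $|F|$ records outside $A$, and $\dim(V_{F}/V_{A})\leq6|F|$. In particular, it contains at most $6|F|$ cells outside $A$.

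\emph{Proof of Claim}: Let $V'$ be the span of $V_{A}$ and all the cells of $B$. Then $V_{F}\subseteq V'+\langle F\cap V_{B}\rangle$. Since $A\leq B$, the records outside $A$ are independent over $V'$, so at most $|F|$ of them lie in $V_{F}$. Now $V_{F}$ is spanned over $V_{A}$ by $F\cap V_{B}$ together with at most five cells for each of these records. \qed

\medskip
A \emph{piece} is the restriction to a finite subtriangle of an array of $B$ disjoint from $A$. It is \emph{live} if it contains a source. To a piece $P$ of height $m$ we attach a run $\rho(P)$. If $P$ is live, then $\rho(P)$ consists of the first $2m$ labels of the ambient running array. Otherwise it consists of the labels of the first $m-K+1$ rows of $P$, and it is empty if $m\leq K$. In both cases $\rho(P)$ has at most $2m/K$ moves. Let $E(P)$ be the set of entries of the configurations at either end of these moves. Then
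$$
|E(P)|\leq 4km/K,\qquad\text{and}\qquad P\subseteq P'\ \Longrightarrow\ E(P)\subseteq E(P').
$$

The \emph{seeds} of $F$ are the one-cell pieces given by the cells in $V_{F}\setminus A$, together with the hull of the nonzero $\nu_{j}r$ for each record $r\in V_{F}\setminus A$. By Claim 1, their total height is at most $6|F|+4|F|=10|F|$.

\medskip
\textbf{Claim 2}: There are a finite $F\supseteq F_{0}$ and a finite family $\mathcal{P}$ of disjoint pieces such that every seed of $F$ lies in a member of $\mathcal{P}$, and $E(P)\subseteq F$ for all $P\in\mathcal{P}$.

\emph{Proof of Claim}: Start with $\mathcal{P}_{-1}=\emptyset$. Given $F_{n}$, add to $\mathcal{P}_{n-1}$ the seeds of $F_{n}$ that were not added earlier. Then repeatedly replace two pieces that meet by the hull of their union, until the pieces are disjoint. Call the result $\mathcal{P}_{n}$, and put
$$
F_{n+1}=F_{0}\cup\bigcup_{P\in\mathcal{P}_{n}}E(P).
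$$
Each member of $\mathcal{P}_{n-1}$ lies in a member of $\mathcal{P}_{n}$, so the sets $F_{n}$ increase. Hence every seed added so far is a seed of $F_{n}$, and $\mathcal{P}_{n}$ has total height at most $10|F_{n}|$. As $K=80k$, we get
$$
|F_{n+1}|\leq|F_{0}|+\frac{40k}{K}|F_{n}|=|F_{0}|+\frac{1}{2}|F_{n}|.
$$
Thus $|F_{n}|\leq2|F_{0}|$ for all $n$, and $F_{n+1}=F_{n}$ for some $n$. Take $F=F_{n}$ and $\mathcal{P}=\mathcal{P}_{n}$. \qed

\medskip
Let $U_{0}$ be spanned by $U_{A}$, $F$, $V_{F}+V_{F}\otimes V_{F}+\delta V_{F}$, the images of $V_{F}$ under the pointers, and the entries of the labels of $P$ and of the terms of $\rho(P)$, for $P\in\mathcal{P}$. By Lemma \ref{lem:frame}(3), $B_{0}=(U_{0},V_{F})$ is a decorated frame under the restricted linear maps. It contains $A$ as a substructure. The equalities of Lemma \ref{lem:criterion} pass from $B$ to $B_{0}$, so $B_{0}$ is a free extension of $A$, and it has finitely many generators. It need not be a substructure of $B$. However, $F\cap V_{F}=F\cap V_{B}$, so basic formulas in elements of $F$ have the same truth values in $B_{0}$ as in $B$.

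We now turn each live piece of $\mathcal{P}$ into an unfinished array, and each other piece into an inert array. The cells and records that lie in $V_{F}$ are kept. For every other cell or record that is needed, we freely adjoin a new element of $H$ to $B_{0}$. A new cell has $\kappa$-value $o_{1}$. A new record has the values of $\kappa,\lambda_{1},\ldots,\lambda_{k}$ of the record of $B$ that it replaces, and the values of $\nu_{0},\ldots,\nu_{4}$ dictated by the piece. All other pointers vanish on the new elements.

A record $r\in V_{F}\setminus A$ already has the correct values of the $\nu_{j}$, because all the neighbours in $B$ of its cell lie in $V_{F}$ and in the same piece. For the same reason, its cell is not on the hypotenuse of a live piece. Each $\rho(P)$ is still a run: its pauses involve only equalities, and its moves involve only elements of $F$ and the $o_{q}$. So we have built a finite extension of $A$. The given formula holds in it, since $F_{0}\subseteq F$.
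\end{proof}

\section{A finite axiomatization}\label{sec:axioms}

\subsection{The list of axioms}

An admissible structure is \emph{rich} if it is existentially closed in each of its finite extensions.

\begin{lem}\label{lem:list}
For each $e$ there is a sequence $\Sigma_{e}=(\sigma^{e}_{n})_{n<\omega}$ of $\forall\exists$-sentences, with $(e,n)\mapsto\sigma^{e}_{n}$ total and computable, such that the following hold:
\begin{enumerate}
\item An admissible structure satisfies $\Sigma_{e}$ if and only if it is rich.
\item A model of $\Sigma_{e}$ in which every cell is recorded is admissible.
\item Every admissible structure has a rich admissible extension with the same vertices and edges.
\end{enumerate}
\end{lem}

\begin{proof}
The list begins with the universal axioms for decorated frames and for Definition \ref{def:admissible}(1)--(3). It has three further parts.

\emph{Shape axioms.} For a cell $c$ and a word $w$ in the four directions, let $c^{w}$ be the result of following $w$ from $c$, staying at $0$ once $0$ is reached. Suppose that all nonzero $c^{w}$ with $|w|\leq r$ are recorded. The \emph{$r$-view} from $c$ specifies which of these $c^{w}$ are $0$, which are sources, and which are equal. A \emph{shape} is a triangle containing $(0,0)$, either with no sources, or with $\beta\in\mathbb{Z}$, $\gamma=\infty$, and row $\beta$ marked as sources. The $r$-view from $(0,0)$ in a shape depends only on the marking and on the parameters truncated at $\pm(r+1)$. So the set of such views can be computed. The $r$th shape axiom says that every $r$-view that is defined belongs to this set. It is universal, since we can quantify over the records involved. It holds in admissible structures, because an unfinished array agrees with $\Delta(\alpha,\beta,\infty)$ wherever a view is defined.

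\emph{Label axioms.} These are three universal sentences. If $c$ and $c^{\rightarrow}$ are recorded cells, then they have the same label. The label of a source is an initial configuration. If $c$ and the next $K$ elements reached by $\downarrow$ are recorded cells, then the labels of $c$ and $c^{\downarrow}$ satisfy $S_{e}$. All three hold in admissible structures.

We can now prove (2). Fix a cell $c$, and choose for each $r$ a shape having the $r$-view of $c$. Pass to a subsequence on which the shapes are all marked or all unmarked, and the parameters converge in $\mathbb{Z}\cup\{\pm\infty\}$. Drop the marking if $\beta$ tends to $-\infty$. The limit shape has the $r$-view of $c$ for all $r$. Triangles are connected by steps in the four directions, so this identifies the cells reachable from $c$ with the limit shape. By the label axioms, they form an inert or running array.

\emph{Extension axioms.} Fix finite sets $H,I,J$ and put $d=|H\cup I|$. By Definition \ref{def:free}, an element of $M[H,I,J]$ has one coordinate in $U_{M}$, $2d$ coordinates in $V_{M}$, and finitely many coordinates in $\Fp$. Once the pointers are specified on $H\cup I$, the truth of a quantifier-free formula in $M[H,I,J]$ is a quantifier-free condition on the coordinates of its arguments and of those pointer values.

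Now fix also a quantifier-free formula $\theta(\bar{x},\bar{y})$, and an arrangement of some elements of $H$ as the cells and records of finitely many finite arrays. To specify a finite extension with this arrangement, together with a witness to $\exists\bar{y}\,\theta(\bar{x},\bar{y})$, we give finitely many elements: the pointer values on $H\cup I$, the runs required in Definition \ref{def:array}(3), and the witness. Fix their coordinates in $\Fp$, and let $\bar{w}$ stand for the remaining coordinates. We can compute a quantifier-free formula $\eta(\bar{x},\bar{w})$ which says, in any admissible structure, that these data do specify a finite extension and a witness. For all choices as above, we list the sentence
$$
\forall\bar{x}\forall\bar{w}\,\big(\eta(\bar{x},\bar{w})\to\exists\bar{y}\,\theta(\bar{x},\bar{y})\big).
$$

This gives (1). For (3), an instance of $\eta$ that holds in an admissible structure holds in all its admissible extensions. There the conclusion can be met by passing to a finite extension. The union of a continuous chain of finite extensions is admissible, since arrays are never altered. So the usual chain argument produces an admissible model of $\Sigma_{e}$.
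\end{proof}

\subsection{The fixed point}

By the recursion theorem, there is an $e$ such that the $e$th partial computable function is $n\mapsto\sigma^{e}_{n}$. We fix this $e$ from now on. The sentences checked by the machine are then exactly those of $\Sigma_{e}$.

\begin{defn}
The theory $T$ consists of $\Sigma_{e}$, the sentence saying that every cell is recorded, and the sentence saying that there is a vertex.
\end{defn}

By Lemma \ref{lem:list}, the models of $T$ are the finished rich admissible structures with a vertex.

\begin{thm}\label{thm:finite}
The theory $T$ is finitely axiomatizable and implies \textup{(P)}. Every graph is isomorphic to $\Gamma(M)$ for some $M\models T$.
\end{thm}

\begin{proof}
Every rich admissible structure satisfies (P), since we can adjoin a plain element with given values of $\pi_{1}$ and $\pi_{2}$. It also satisfies
\begin{equation}
\text{every initial configuration is the label of a source.}\tag{Q}
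\end{equation}
Indeed, an initial configuration begins a run of length $4$ consisting of pauses, so we can adjoin an unfinished array of height $2$ with that label.

Given a graph, form the free frame in which $H$ consists of the $o_{q}$, one element for each vertex, and one for each related pair. Decorate it so that it is admissible and has the given graph. We extend it by alternating two steps. First, we pass to a rich extension $M$, by Lemma \ref{lem:list}(3). Then $M\models\Sigma_{e}$, so by Lemma \ref{lem:machine}(2) the labels of each unfinished array extend to an infinite run in $M$. Second, we freely adjoin cells and records that extend each unfinished array on $\Delta(\alpha,\beta,\gamma)$ to a running array on $\Delta(\alpha,\beta,\infty)$, labelled by such a run. The result is finished and admissible. Neither step changes the graph. Since $T$ is a $\forall\exists$-theory, the union after $\omega$ rounds is a model of $T$.

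Let $\Phi$ be the conjunction of the following consequences of $T$:
\begin{itemize}
\item (P), (Q), and the distinctness of $o_{0},\ldots,o_{Ks-1}$;
\item Definition \ref{def:admissible}(3), and that every cell is recorded;
\item the shape axiom for $r=2$, and the three label axioms;
\item the existence of a vertex.
\end{itemize}
Suppose $M\models\Phi$. Call a cell \emph{long} if no iterate of $\rightarrow$ sends it to $0$. By the shape axiom, if $c$ is a source then so is $c^{\rightarrow}$, and so sources are long. By the same axiom, if $c^{\rightarrow\rightarrow}\neq0$ then $c^{\downarrow\rightarrow}=c^{\rightarrow\downarrow}\neq0$. Applying this along the row of a long cell $c$, we see that $c^{\downarrow}$ is long. Hence the column below a source never reaches $0$, and its labels form an infinite run by the third label axiom. By (Q), every initial configuration begins an infinite run. Lemma \ref{lem:machine}(1) gives $M\models\Sigma_{e}$. So $\Phi$ axiomatizes $T$.
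\end{proof}

\section{Completions and types}\label{sec:types}

\subsection{Closed substructures}

A substructure $A$ of $M\models T$ is \emph{closed} if $A\leq M$, it contains the record of each of its cells, and it contains all edges of $M$ between its vertices. A closed substructure is admissible and finished. By Lemma \ref{lem:criterion}, elementary substructures are closed, and closed substructures remain closed in elementary extensions. The substructure generated by $o$ is also closed, and it is the same in all models.

\begin{prop}\label{prop:types}
Let $M,N\models T$, and let $g:A\to A'$ be an isomorphism between closed substructures of $M$ and $N$. If the restriction of $g$ to the vertices is a partial elementary map from $\Gamma(M)$ to $\Gamma(N)$, then $g$ is partial elementary.
\end{prop}

\begin{proof}
We may assume that $M$ and $N$ are $|A|^{+}$-saturated. We show that the maps as in the statement, with domain of size at most $|A|$, form a back-and-forth system. By symmetry, it suffices to extend $g$ to a given $B\preceq M$ containing $A$ and of the same size. Note that $A\leq B$, by Lemma \ref{lem:criterion}.

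Extend $g$ on vertices to an elementary embedding $\Gamma(B)\to\Gamma(N)$. The vertices and edges of $B$ outside $A$ generate a free extension of $A$, which is closed in $M$. The corresponding vertices and edges of $N$ generate an isomorphic closed extension of $A'$, by Definition \ref{def:admissible}(1) and (2). So we may assume that $A$ and $B$ have the same vertices and edges. We identify $A$ with $A'$, and write $B=A[H,I,J]$.

Fix $n\geq2$. Let $H_{n}$ consist of new symbols $h_{i,t}$, $x_{j,t}$, $y_{j,t}$, for $i\in I$, $j\in J$, and $1\leq t\leq n$. Put $B_{n}=A[H\cup H_{n},\emptyset,\emptyset]$. Map $B$ to $B_{n}$, fixing $A$ and $H$, by
$$
i\mapsto\sum_{t}h_{i,t},\qquad j\mapsto\sum_{t}x_{j,t}\otimes y_{j,t}.
$$
This identifies $B$ with a subframe. The only point to check is that $i\otimes i$ and $\delta i$ remain independent, and they become the all-ones matrix and the identity matrix in the $h_{i,t}$.

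We extend the pointers to $B_{n}$. Put $\kappa h_{i,2}=h_{i,1}\otimes h_{i,2}$, and let all other pointer values on $H_{n}$ be $0$, except on the $h_{i,1}$. There they are determined by linearity. Every element of $H_{n}$ is then plain. For $h_{i,1}$, this holds because $\kappa h_{i,1}=\kappa i-h_{i,1}\otimes h_{i,2}$ has different coefficients at $h_{i,1}\otimes h_{i,2}$ and at $h_{i,2}\otimes h_{i,1}$. So $B_{n}$ is admissible and finished.

By Lemmas \ref{lem:counting} and \ref{lem:basechange} and the richness of $N$, every existential formula over $A$ that holds in $B_{n}$ holds in $N$. By saturation, there is an embedding $g_{n}:B_{n}\to N$ over $A$.

\medskip
\textbf{Claim}: Let $y\in\langle I\rangle$ and $z\in\langle J\rangle$ be nonzero, and let $a\in V_{A}$ and $u\in U_{A}$.
\begin{enumerate}
\item $g_{n}(y)+a$ is not a combination of fewer than $n$ elements of $H_{N}$.
\item $g_{n}(z)+u$ is not of the form $v+\delta v'+\tau$, where $v,v'\in V_{N}$ and $\tau$ is a sum of fewer than $n$ products.
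\end{enumerate}

\emph{Proof of Claim}: The set $H_{N}\setminus H_{A}$ is independent over $V_{A}$, and $g_{n}(y)$ is a combination of at least $n$ of its members with nonzero coefficients. This gives (1).

Suppose (2) fails. Then $u\in U_{A}\cap C_{N}=C_{A}$. After changing $v$ and $v'$, we may assume $u\in V_{A}\otimes V_{A}$. By Definition \ref{def:frame}, we then have $v'\in\langle H_{N}\rangle$ and $v=0$. Choose $j$ occurring in $z$. Let $\xi_{t}$ and $\zeta_{t}$ be linear forms on $V_{N}$ that vanish on $V_{A}$ and are dual, among the elements of $H_{N}$, to $g_{n}(x_{j,t})$ and $g_{n}(y_{j,t})$. The forms $\xi_{t}\otimes\zeta_{t'}$ send each tensor to an $n\times n$ matrix. They send $u$ and $\delta v'$ to $0$, and $g_{n}(z)$ to a nonzero multiple of the identity. But they send $\tau$ to a matrix of rank less than $n$, a contradiction. \qed

\medskip
The assertions of the Claim are first-order over $A$ and become stronger as $n$ grows. By saturation, some embedding $g':B\to N$ over $A$ satisfies them for all $n$. We have
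$$
V_{B}=V_{A}+\langle H\rangle+\langle I\rangle\quad\text{and}\quad U_{B}=U_{A}+C_{B}+\langle J\rangle.
$$
By (1), an element of $V_{B}$ whose image lies in $\langle H_{N}\rangle$ has no component in $\langle I\rangle$. By (2), an element of $U_{B}$ whose image lies in $C_{N}$ has no component in $\langle J\rangle$. Since $A\leq N$, Lemma \ref{lem:criterion} now gives $g'(B)\leq N$. Finally, $B$ is finished and has the same vertices and edges as $A$. So $g'(B)$ is closed, and $g'$ is the required extension.
\end{proof}

\subsection{Preservation}

For NIP we use Shelah's method of counting types. Here $\ded\mu$ is the supremum of the sizes of the linear orders that have a dense subset of size $\mu$.

\begin{fact}\label{fact:count}
Consider a complete theory in a countable language, and an infinite cardinal $\mu$.
\begin{enumerate}
\item \cite[Chapter II]{She90} Over a set of size at most $\mu$, the number of types in countably many variables is at most $\mu^{\aleph_{0}}$ if the theory is stable, and at most $(\ded\mu)^{\aleph_{0}}$ if it is NIP. If it has the independence property, then there are $2^{\mu}$ types in one variable over some model of size $\mu$.
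\item \cite{Mit72} Every model of ZFC and GCH has a forcing extension in which $(\ded\aleph_{1})^{\aleph_{0}}<2^{\aleph_{1}}$.
\end{enumerate}
\end{fact}

\begin{thm}\label{thm:preservation}
Let $M,N\models T$.
\begin{enumerate}
\item $M\equiv N$ if and only if $\Gamma(M)\equiv\Gamma(N)$.
\item If $\Gamma(M)$ is stable, or NIP, then so is $M$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) One direction holds because the graph is definable. For the other, apply Proposition \ref{prop:types} to the substructures generated by $o$.

(2) Let $M_{0}\equiv M$ have size $\mu$, and let $b$ lie in an elementary extension, which we write as $M_{0}[H,I,J]$. Each element involves only finitely many generators. So there are countable subsets $H',I',J'$ such that $M_{0}[H',I',J']$ contains $b$, is closed under the pointers, and contains the record of each of its cells. Adding the missing edges between its vertices gives a closed substructure.

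Enumerate $H',I',J'$. By Proposition \ref{prop:types}, $\mathrm{tp}(b/M_{0})$ is determined by the following data:
\begin{itemize}
\item the sizes of $H',I',J'$, and the coordinates of $b$ and of the pointer values on $H'\cup I'$;
\item the type over $\Gamma(M_{0})$ of the sequence of vertices in $H'$.
\end{itemize}
Indeed, the first item determines $M_{0}[H',I',J']$ and $b$ up to isomorphism over $M_{0}$. The second makes that isomorphism elementary on vertices, so that it extends to the missing edges.

There are at most $\mu^{\aleph_{0}}$ choices for the first item. If $\Gamma(M)$ is stable, we get at most $\mu^{\aleph_{0}}$ types over $M_{0}$, so $M$ is stable. If $\Gamma(M)$ is NIP, we get at most $(\ded\mu)^{\aleph_{0}}$ types. By (1), $\Th(M)$ is computable from $\Th(\Gamma(M))$, and NIP is an arithmetical property of a theory. So we may work in the forcing extension of $\mathbf{L}[\Th(\Gamma(M))]$ given by Fact \ref{fact:count}(2). There the case $\mu=\aleph_{1}$ shows that $\Th(M)$ is NIP.
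\end{proof}

\section{Groups}\label{sec:groups}

\subsection{From frames to groups}

\begin{fact}\label{fact:baer}\cite{Bae38}
Groups of nilpotency class at most $2$ and exponent dividing $p$ correspond to Lie algebras over $\Fp$ of class at most $2$ on the same underlying set, by $xy=x+y+\frac{1}{2}[x,y]$. Each structure is defined by terms in the other.
\end{fact}

Let $M\models T$, and put $U=U_{M}$, $V=V_{M}$, and $X=V\oplus V$. Let $\phi_{1}:X\to X_{1}$ and $\phi_{2}:X\to X_{2}$ be isomorphisms onto two new copies of $X$. Define maps $X\to U$ by
$$
\phi_{3}(v,w)=v,\qquad\phi_{4}(v,w)=w,\qquad\phi_{5}(v,w)=\delta v,\qquad\phi_{6}(v,w)=\pi_{1}v.
$$
Let $\phi_{7},\ldots,\phi_{n}$ be the maps $(v,w)\mapsto fv$ for the remaining pointers $f$. By (P), $\phi_{6}$ is onto $U$.

Let $D=D_{1}\oplus\cdots\oplus D_{n}$, where $\dim D_{j}=2^{j}n$, and fix a nondegenerate alternating form $\omega$ on $D$. Let $D'$ be a copy of $D$. For $d\in D$, write $d^{(j)}\in D'$ for the copy of its $j$th component. The purpose of $D$ is to make the choice of parameters harmless. With new basis vectors $c_{1},\ldots,c_{n}$, put
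$$
W=X\oplus\langle c_{1},\ldots,c_{n}\rangle\oplus D,\qquad Z=U\oplus X_{1}\oplus X_{2}\oplus D'\oplus\Fp.
$$
We make $W\oplus Z$ into a Lie algebra in which $Z$ is central, by setting
\begin{equation}
\begin{gathered}
{[}(v,w),(v',w')]=v\otimes w'-v'\otimes w,\qquad [c_{j},x]=\phi_{j}(x),\qquad [c_{i},c_{j}]=0,\\
{[}c_{j},d]=d^{(j)},\qquad [d,d']=\omega(d,d'),\qquad [x,d]=0
\end{gathered}\tag{$*$}
\end{equation}
for $x\in X$ and $d,d'\in D$. Let $G(M)$ be the corresponding group. An element $w\in W$ satisfies $[w,D]=0$ if and only if $w\in X$, and $\phi_{1}$ is injective. So the centre is exactly $Z$, and we identify $W$ with the quotient by the centre.

\begin{lem}\label{lem:sentence}
The group $G(M)$ is interpretable in $M$, uniformly in $M\models T$, and $M$ is interpretable in $G(M)$ with parameters. There is a sentence $\varphi$ whose models are, up to isomorphism, exactly the groups $G(M)$ with $M\models T$.
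\end{lem}

\begin{proof}
The first assertion is clear, using the multiples of $o$ as a copy of $\Fp$. For the converse, take as parameters $c_{1},\ldots,c_{n}$, bases of the $D_{j}$, and $o$. Then $X$ is the centralizer of $D$ in $W$, and $\phi_{j}=[c_{j},\,\cdot\,]$. Hence $U=\phi_{6}(X)$, $V=\phi_{3}(X)$, and the isomorphism $(\phi_{3},\phi_{4}):X\to V\oplus V$ are definable. We can then read off $\otimes$, $\delta$, and the pointers from $(*)$.

Let $\varphi$ say that the group has class at most $2$ and exponent $p$, and that there are parameters for which the following hold:
\begin{itemize}
\item the formulas just described define an $\LL$-structure $M$, and $M$ satisfies the finitely many axioms of $T$;
\item $(\phi_{3},\phi_{4})$ is an isomorphism onto $V\oplus V$, and $\phi_{1},\phi_{2}$ are injective;
\item the quotient by the centre and the centre decompose as $W$ and $Z$ do, the finite summands having the bases given by the parameters and their brackets;
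\item the identities $(*)$ hold.
\end{itemize}
All of this is first-order, and every $G(M)$ satisfies it. Conversely, in a model of $\varphi$, choosing a vector space complement to the centre gives an isomorphism with $G(M)$.
\end{proof}

\begin{lem}\label{lem:noparameters}
The graph $\Gamma(M)$ is interpretable in $G(M)$ without parameters, uniformly in $M\models T$.
\end{lem}

\begin{proof}
We claim that $D=\{w\in W:\dim[w,W]\leq n+1\}$. Elements of $D$ satisfy the inequality. If $w$ has a nonzero coefficient at $c_{j}$, then $\dim[w,D_{j}]=2^{j}n>n+1$. If $w=x+d$ with $0\neq x\in X$, then $[w,X]$ is infinite. This proves the claim. So $D$, its centralizer $X$, and the finite space $Z_{0}=\langle[W,D]\rangle=D'\oplus\Fp$ are definable without parameters.

Let $Q$ be the set of $j$ such that $w$ has a nonzero coefficient at $c_{j}$. Then $\dim[w,D]$ is $n\sum_{j\in Q}2^{j}$ or one more, and so it determines $Q$. Hence each set $\Fp^{\times}c_{j}+X+D$ is definable without parameters. Call $(b_{1},\ldots,b_{n})$ \emph{good} if $b_{j}\in\Fp^{\times}c_{j}+X+D$ and $[b_{1},b_{j}]\in Z_{0}$ for all $j$. The tuple $(c_{1},\ldots,c_{n})$ is good. For any good tuple, write $b_{j}=s_{j}c_{j}+x_{j}+d_{j}$. Then for $j\neq1$,
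$$
s_{1}\phi_{1}(x_{j})-s_{j}\phi_{j}(x_{1})+[x_{1},x_{j}]=0.
$$
The component in $X_{1}$ gives $x_{j}=0$. For $j=2$, the component in $X_{2}$ gives $x_{1}=0$. So $b_{j}$ acts on $X$ as $s_{j}\phi_{j}$.

From any good tuple we therefore recover $V$, and we recover $\otimes$, $\delta$, and the pointers up to nonzero scalar factors. This suffices. A nonzero $v\in V$ spans the same line as an element of $H_{M}$ exactly when $v\otimes v\in\Fp^{\times}\delta v$. That element is a vertex exactly when $\kappa v\in\Fp^{\times}v$, and an edge exactly when $\kappa v\in\Fp^{\times}(v\otimes v)$. In the second case, the lines of its endpoints are spanned by $\pi_{1}v$ and $\pi_{2}v$. So all good tuples define the same copy of $\Gamma(M)$ on a set of lines.
\end{proof}

\subsection{The main theorem}

For $G\models\varphi$, let $\Gamma(G)$ be the graph given by Lemma \ref{lem:noparameters}.

\begin{thm}\label{thm:main}
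Let $p$ be an odd prime. There are a sentence $\varphi$ in the language of groups, and an interpretation without parameters of a graph $\Gamma(G)$ in each $G\models\varphi$, such that the following hold:
\begin{enumerate}
\item The models of $\varphi$ are infinite groups of nilpotency class $2$ and exponent $p$.
\item Every graph is isomorphic to $\Gamma(G)$ for some $G\models\varphi$.
\item For $G,G'\models\varphi$, we have $G\equiv G'$ if and only if $\Gamma(G)\equiv\Gamma(G')$.
\item A model $G$ of $\varphi$ is stable, or NIP, if and only if $\Gamma(G)$ is.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas \ref{lem:sentence} and \ref{lem:noparameters}, the models of $\varphi$ are the groups $G(M)$ with $M\models T$, and $\Gamma(G(M))\cong\Gamma(M)$. Then (1) is clear, and (2) follows from Theorem \ref{thm:finite}. The implications from left to right in (3) and (4) hold because the graph is interpretable in the group. The converses follow from Theorem \ref{thm:preservation}, since $G(M)$ is uniformly interpretable in $M$.
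\end{proof}

\begin{cor}
There is an infinite stable group whose complete theory, in the language of groups, is finitely axiomatizable. There is also such a group that is NIP and unstable.
\end{cor}

\begin{proof}
Add to $\varphi$ the sentence saying that $\Gamma(G)$ is a single point with the empty relation. For the second assertion, add instead the sentence saying that $\Gamma(G)$ is a dense linear order without endpoints.
\end{proof}

\begin{rem}
No model of $\varphi$ is superstable. By (P), every sequence $(a_{j})_{j<\omega}$ in $M\models T$ gives a consistent partial type $\{(x)_{j}=a_{j}:j<\omega\}$. So there are $|M|^{\aleph_{0}}$ types over $M$, and $M$ is interpretable in $G(M)$.
\end{rem}

Finally, we turn to algebras of sentences. A \emph{c.e.\ Boolean algebra} is the quotient of the free Boolean algebra on countably many generators by a computably enumerable ideal. The Lindenbaum--Tarski algebra $\mathbb{B}(T_{0})$ of a computably axiomatizable theory $T_{0}$ is of this form. An isomorphism is \emph{computable} if it is induced by a computable map on representatives. Let $\mathbb{B}$ be the algebra of predicate logic with one binary relation, that is, of the theory of graphs in our sense.

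\begin{fact}\label{fact:hanf}\cite{Han75,Per97}
Every c.e.\ Boolean algebra is computably isomorphic to $\mathbb{B}(\psi)$ for some sentence $\psi$ in the language of one binary relation.
\end{fact}

\begin{cor}
\begin{enumerate}
\item Every c.e.\ Boolean algebra is computably isomorphic to the Lindenbaum--Tarski algebra of a finitely axiomatizable theory of groups. In particular, every c.e.\ Turing degree is the degree of such a theory.
\item The Lindenbaum--Tarski algebra of the theory of groups is computably isomorphic to $\mathbb{B}$. The same holds for every computably axiomatizable theory of groups that is true in all groups of class $2$ and exponent $p$.
\end{enumerate}
\end{cor}

\begin{proof}
Translation along the interpretation gives a computable homomorphism $\mathbb{B}\to\mathbb{B}(\varphi)$. It is injective by Theorem \ref{thm:main}(2), and surjective by Theorem \ref{thm:main}(3) and compactness. Its inverse is computed by searching for proofs. So (1) follows from Fact \ref{fact:hanf}.

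For (2), let $T_{0}$ be such a theory. Then $\varphi$ implies $T_{0}$, so $\mathbb{B}(T_{0})\cong\mathbb{B}\times\mathbb{A}$, where $\mathbb{A}=\mathbb{B}(T_{0}\cup\{\neg\varphi\})$. Let $\mathbb{A}^{*}$ be the c.e.\ Boolean algebra of sequences in $\mathbb{A}$ that are eventually $0$ or eventually $1$. Shifting gives $\mathbb{A}\times\mathbb{A}^{*}\cong\mathbb{A}^{*}$. By Fact \ref{fact:hanf}, $\mathbb{A}^{*}$ is a direct factor of $\mathbb{B}$. Hence $\mathbb{B}\times\mathbb{A}\cong\mathbb{B}$, and all of these isomorphisms are computable.
\end{proof}

\end{document}
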